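\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

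\begin{document}
\title{Uniqueness of harmonic mappings into the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal transport, duality, harmonic mappings, continuity equation, disintegration of measures}
\subjclass[2020]{49Q22, 58E20, 35F05}

\begin{abstract}
We prove that the Dirichlet problem for harmonic mappings from a Lipschitz domain into the quadratic Wasserstein space over a convex body has exactly one solution whenever the boundary values are absolutely continuous on a part of the boundary of positive measure. This answers a question left open by Lavenant, in all dimensions and with no condition on the densities. It follows from a result for arbitrary boundary values: all solutions are driven by one velocity field, which is a limit of Ces\`aro means of a dual maximizing sequence, and the total variation distance between two solutions is constant in the domain and bounded by the singular mass of the boundary values.
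\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded, connected open set with Lipschitz boundary, and let $D\subset\R^d$ be a compact convex set with nonempty interior. For a compact convex set $K\subset \R^d$, let $\Pc(K)$ be the space of Borel probability measures on $K$ with the Wasserstein metric
\[
W_2(\rho,\rho')^2\coloneqq\min\left\{\int|x-y|^2d\pi(x,y)\Bigm| \pi\text{ has marginals $\rho$ and $\rho'$}\right\}.
\]
We identify a Borel mapping $\mu:\Omega\to\Pc(K)$, $t\mapsto\mu_t$, with the measure $d\mu_t(x)dt$ on $\Omega\times\R^d$. A \emph{velocity field} of $\mu$ is a field $v=(v_1,\dots,v_n)\in L^2(\mu;(\R^d)^n)$ such that
\begin{equation}\label{eq:CE}
\partial_{t_i}\mu+\dv_x(v_i\mu)=0\quad\text{in the sense of distributions on }\Omega\times\R^d,\qquad 1\le i\le n.
\end{equation}
Following Brenier \cite{Bre03} and Lavenant \cite{Lav19}, the \emph{Dirichlet energy} of $\mu$ is
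\[
\Dir(\mu)\coloneqq\inf\left\{\frac12\int|v|^2d\mu\Bigm| v\text{ is a velocity field of }\mu\right\}\in[0,\infty].
\]
If it is finite, then $t\mapsto\int a\,d\mu_t$ belongs to $H^1(\Omega)$ for every smooth function $a$. The Sobolev trace is linear and order preserving, so there is a Borel mapping $\tr\mu:\partial\Omega\to\Pc(K)$, unique $\Hn$-a.e., such that the trace of this function is $t\mapsto\int a\,d(\tr\mu)_t$.

We call $\bb:\partial\Omega\to\Pc(D)$ \emph{admissible} if it is the trace of a mapping $\Omega\to\Pc(D)$ of finite energy. Every Lipschitz $\bb$ is admissible \cite{Lav19}. The \emph{harmonic mappings} with boundary values $\bb$ are the solutions of
\begin{equation}\label{eq:problem}
\Ec\coloneqq\min\left\{\Dir(\mu)\mid \mu:\Omega\to\Pc(D),\ \tr\mu=\bb\right\}.
\end{equation}
They form a set $\Harm(\bb)$, in which mappings that agree a.e.\ are identified. Our first main result is the following.

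\begin{theorem}\label{thm:main}
Let $\bb$ be admissible. Suppose that $\bb_t$ is absolutely continuous with respect to Lebesgue measure for all $t$ in a subset of $\partial\Omega$ of positive $\Hn$-measure.
\begin{enumerate}
\item Problem \eqref{eq:problem} has exactly one solution $\mu$.
\item The measure $\mu_t$ is absolutely continuous for a.e.\ $t\in\Omega$.
\end{enumerate}
\end{theorem}

Uniqueness for \eqref{eq:problem} is stated as an open question in \cite{Lav19}. To our knowledge it was previously available only in special cases: when $n=1$, where harmonic mappings are geodesics, when $d=1$, and when the boundary values are Dirac masses or lie in a nondegenerate family of elliptically contoured distributions. Theorem~\ref{thm:main} asks for no bound, regularity or entropy condition on the densities, and it allows singular values on the rest of the boundary. Some hypothesis is needed, since uniqueness fails for uniform measures on $(d-1)$-dimensional boxes (Example~\ref{ex}).

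We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:general}, which describes $\Harm(\bb)$ for every admissible $\bb$. The next subsection contains its statement and the notation for the dual problem.

\subsection{Notation and preliminary definitions}
For a measure $\rho$ on $\R^d$ we write $\rho=\rho^{\ac}+\rho^{\sing}$ for its Lebesgue decomposition. For a mapping $\mu$, the measures $\mu^\ac$ and $\mu^\sing$ are obtained by decomposing each $\mu_t$. Balls $B_r\subset \R^d$ are closed and centered at the origin, and $\Omega_\eps\coloneqq\{t\in\Omega\mid\dist(t,\partial\Omega)>\eps\}$. Given a Borel field $V$, we say that a signed measure on $\Omega\times \R^d$ is \emph{transported by $V$} if it solves \eqref{eq:CE} with $v=V$.

For $\varphi\in C^\infty(\R^n\times\R^d;\R^n)$ let $\nabla_x\varphi\coloneqq(\nabla_x\varphi_1,\dots,\nabla_x\varphi_n)$, and set
\[
H\varphi\coloneqq\dv_t\varphi+\frac12|\nabla_x\varphi|^2,\qquad
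\mathcal B(\varphi)\coloneqq\int_{\partial\Omega}\int\varphi(t,x)\cdot\mathbf n(t)\,d\bb_t(x)\,d\Hn(t),
\]
where $\mathbf n$ is the outer unit normal. For a compact convex set $K\supset D$, the \emph{dual problem} is to maximize
\[
\mathcal J_K(\varphi)\coloneqq\mathcal B(\varphi)-\sup\left\{\int H\varphi\,d\nu\Bigm|\nu:\Omega\to\Pc(K)\text{ Borel}\right\}.
\]

\begin{theorem}\label{thm:general}
Let $\bb$ be admissible and put $\vartheta\coloneqq\essinf_{t\in\partial\Omega}\bb_t^{\sing}(D)$.
\begin{enumerate}
\item\label{it:V} There is a locally square integrable Borel field $V:\Omega\times\R^d\to(\R^d)^n$ which is a velocity field of every $\mu\in\Harm(\bb)$, with $\Dir(\mu)=\frac12\int|V|^2d\mu$. Moreover, for each open $\Omega'\Subset\Omega$ there is $C=C(\Omega',\Omega)$ such that every $\mu\in\Harm(\bb)$ satisfies
\begin{equation}\label{eq:shift}
\int_{\Omega'\times\R^d}|V(t,x+z)-V(t,x)|^2d\mu(t,x)\le C|z|^2\quad\text{for a.e. }z\in\R^d.
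\end{equation}
\item\label{it:ac} If $\mu\in\Harm(\bb)$, then $t\mapsto\mu_t^{\sing}(D)$ is a.e.\ equal to a constant, which is at most $\vartheta$.
\item\label{it:TV} If $\mu^0,\mu^1\in\Harm(\bb)$, then $t\mapsto\frac12|\mu^0_t-\mu^1_t|(D)$ is a.e.\ equal to a constant, which is at most $\vartheta$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{it:TV}, harmonic mappings never branch, whatever the boundary values: two solutions that agree on a set of positive measure agree everywhere. We do not claim that the dual supremum is attained, or that harmonic mappings are continuous. We also leave open whether, in Theorem~\ref{thm:main}~(1), absolute continuity can be weakened to vanishing on $(d-1)$-rectifiable sets, as it can when $n=1$.
\end{remark}

\subsection{Discussion of techniques and literature}
Problem \eqref{eq:problem} was proposed in \cite{Bre03}, and the same energy is used for soft maps between surfaces in \cite{SGB13}. Lavenant \cite{Lav19} proved existence, the absence of a duality gap, and the equivalence of $\Dir$ with the energy of Korevaar and Schoen \cite{KS93}. The uniqueness theory of \cite{KS93} needs nonpositive curvature, which $\Pc(D)$ lacks when $d\geq2$. The energy is convex under linear interpolation, but not strictly so.

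Harmonic mappings are a continuum version of barycenters. Theorem~\ref{thm:main} is the analogue of the fact that one absolutely continuous marginal makes a barycenter unique and absolutely continuous \cite{AC11,KP17}.

Our starting point is the method of Kitagawa and Takatsu \cite{KT26} for barycenters of measures on a fiber bundle with a fixed marginal on the base. They bound a dual maximizing sequence by integrating it against auxiliary competitors, take Ces\`aro means using Koml\'os' theorem, and show that the limit determines every minimizer. A mapping $\Omega\to\Pc(D)$ is a measure of this kind on the trivial bundle, and we follow their scheme to construct $V$. Our competitors are translations with a cutoff, a device that Brenier \cite{Bre99} used to obtain regularity for incompressible flows.

In \cite{KT26} the limit gives a transport map on each fiber. Here it gives only a velocity field, and two more steps are needed. First, \eqref{eq:shift} is weighted by $\mu$, which may vanish or be singular, so it gives no Sobolev regularity for $V$. We show that it still suffices to renormalize the quotient of two solutions, in the spirit of \cite{DL89,ABD04}. Two different harmonic mappings then produce two mutually singular ones with a common trace. Second, we show that such a trace must be singular. This uses a maximum principle for a R\'enyi entropy, which we prove by the gradient flow method of \cite{Lav19,LMTV24}.

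\section{Harmonic mappings}
\subsection{Mappings of finite energy}
The facts in this subsection are essentially contained in \cite{Lav19}. We include proofs of the versions we use. Let $\mu:\Omega\to\Pc(K)$ be Borel. Then
\begin{equation}\label{eq:Riesz}
\Dir(\mu)=\sup\left\{-\int H\varphi\,d\mu\Bigm|\varphi\in C_c^\infty(\Omega\times\R^d;\R^n)\right\}.
\end{equation}
Indeed, $-\int H\varphi\,d\mu=\int(\nabla_x\varphi\cdot v-\frac12|\nabla_x\varphi|^2)d\mu\le\frac12\int|v|^2d\mu$ for any velocity field $v$. If the supremum is $A<\infty$, scaling $\varphi$ gives $|\int\dv_t\varphi\,d\mu|\le\sqrt{2A}\|\nabla_x\varphi\|_{L^2(\mu)}$, and the Riesz theorem provides a velocity field with $\frac12\int|v|^2d\mu\le A$. In particular the infimum defining $\Dir$ is attained when finite. Also $\Dir$ is convex, and lower semicontinuous under a.e.\ convergence of mappings.

A field $v\in L^2(\mu;(\R^d)^n)$ is a velocity field of $\mu$ and $\tr\mu=\bb$ if and only if
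\begin{equation}\label{eq:Green}
\int(\dv_t\varphi+\nabla_x\varphi\cdot v)\,d\mu=\mathcal B(\varphi)\quad\text{for all }\varphi\in C^\infty(\R^n\times\R^d;\R^n).
\end{equation}
For $\varphi(t,x)=\psi(t)a(x)$ this is the Gauss--Green formula, and sums of such products are $C^1$-dense on compact sets.

\begin{lemma}\label{lem:metric}
Let $Q_\eps(\mu)\coloneqq\frac1{2\eps^2}\sum_{i=1}^n\int_{\Omega_\eps}W_2(\mu_{t+\eps e_i},\mu_t)^2dt$.
\begin{enumerate}
\item For every $\eps>0$ we have $Q_\eps(\mu)\le\Dir(\mu)\le\liminf_{\eps'\to0}Q_{\eps'}(\mu)$.
\item Suppose $\Dir(\mu)<\infty$. Let $s\in H^1(\Omega)$ take values in a compact interval $I$, and let $F$ be continuous on $I\times\Pc(K)$. If $F(s,\mu)\in H^1(\Omega)$, which is the case when $F$ is Lipschitz, then its trace is $F(\tr s,\tr\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ be a velocity field. On almost every line parallel to $e_i$, the restriction of $\mu$ solves the continuity equation with velocity $v_i$. By \cite[Lemma 8.1.2 and Theorem 8.3.1]{AGS08} it agrees a.e.\ with a curve whose metric speed is at most $\|v_i\|_{L^2(\mu_t)}$. The first inequality follows from the Cauchy--Schwarz inequality and Fubini's theorem.

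For the second, let $\varphi\in C_c^\infty(\Omega\times\R^d;\R^n)$. Taylor's formula, integrated against an optimal coupling, gives
\[
\frac1\eps\int\varphi_i(t,\cdot)\,d(\mu_{t+\eps e_i}-\mu_t)\le\frac12\int|\nabla_x\varphi_i(t,\cdot)|^2d\mu_t+\Bigl(\frac12+C_\varphi\eps\Bigr)\frac{W_2(\mu_{t+\eps e_i},\mu_t)^2}{\eps^2}.
\]
The integral over $\Omega_\eps$ of the left side tends to $-\int\partial_{t_i}\varphi_i\,d\mu$ as $\eps\to0$. Sum over $i$ and use \eqref{eq:Riesz}.

(2) If $F$ is Lipschitz, the difference quotients of the bounded function $F(s,\mu)$ are bounded in $L^2(\Omega_\eps)$ by (1), so $F(s,\mu)\in H^1(\Omega)$. The trace is multiplicative on $H^1\cap L^\infty$. Hence the formula holds when $F$ is a polynomial in $s$ and in finitely many integrals $\int a\,d\mu_t$ with $a$ smooth. Such polynomials are uniformly dense by the Stone--Weierstrass theorem, and the trace does not increase the $L^\infty$ norm.
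\end{proof}

\subsection{Duality for harmonic mappings}
From now on $\bb$ is admissible.

\begin{lemma}\label{lem:duality}
The set $\Harm(\bb)$ is nonempty and convex. If $K\supset D$ is compact and convex, then
\[
\min\{\Dir(\nu)\mid\nu:\Omega\to\Pc(K),\ \tr\nu=\bb\}=\Ec=\sup_\varphi\mathcal J_K(\varphi).
\]
Moreover, if $\nu:\Omega\to\Pc(K)$ has trace $\bb$ and velocity field $w$, then for every smooth $\varphi$,
\begin{equation}\label{eq:gap}
\frac12\int|w-\nabla_x\varphi|^2d\nu\le\frac12\int|w|^2d\nu-\mathcal J_K(\varphi).
\end{equation}
\end{lemma}
\begin{proof}
The Borel mappings $\Omega\to\Pc(K)$ form a weakly compact convex set of measures on $\overline\Omega\times K$, namely those whose first marginal is Lebesgue measure on $\Omega$. The function $L(\nu,\varphi)\coloneqq\mathcal B(\varphi)-\int H\varphi\,d\nu$ is affine and continuous in $\nu$, and concave in $\varphi$. If $\nu$ has trace $\bb$ and velocity field $w$, then \eqref{eq:Green} gives
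\[
\mathcal J_K(\varphi)\le L(\nu,\varphi)=\frac12\int|w|^2d\nu-\frac12\int|w-\nabla_x\varphi|^2d\nu,
\]
which is \eqref{eq:gap}. Conversely, if $\sup_\varphi L(\nu,\varphi)=A<\infty$, the Riesz theorem gives a field $w$ satisfying \eqref{eq:Green} with $\frac12\int|w|^2d\nu\le A$. Thus $\sup_\varphi L(\nu,\varphi)$ equals $\Dir(\nu)$ if $\nu$ has finite energy and trace $\bb$, and equals $\infty$ otherwise. By the minimax theorem \cite{Fan53}, the minimum in the statement is attained, on a convex set, and equals $\sup_\varphi\mathcal J_K(\varphi)$.

Finally, let $P$ be the nearest point projection onto $D$. It is $1$-Lipschitz, so by Lemma~\ref{lem:metric} the mapping $t\mapsto P_\sharp\nu_t$ has trace $\bb$ and energy at most $\Dir(\nu)$. Hence the minimum does not depend on $K$.
\end{proof}

We use Koml\'os' theorem \cite{Kom67} in the following form: a sequence bounded in $L^1$ of a finite measure has a subsequence such that the Ces\`aro means of every further subsequence converge almost everywhere.

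\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:V}]
Fix an integer $R$ with $D\subset B_R$. For each integer $k\ge R$ choose $\varphi^k$ with $\mathcal J_{B_k}(\varphi^k)\ge\Ec-2^{-k}$. Let $\mu\in\Harm(\bb)$, and let $v$ be a velocity field with $\frac12\int|v|^2d\mu=\Ec$. By \eqref{eq:gap} we have $\int|v-\nabla_x\varphi^k|^2d\mu\le2^{1-k}$, so
\begin{equation}\label{eq:onsupport}
\nabla_x\varphi^k\to v\quad\mu\text{-a.e.}
\end{equation}

To control the sequence away from $\mu$, take $\Omega'\Subset\Omega$ and $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega'$. Put $C\coloneqq\int|\nabla\chi|^2dt$. For $z\in\R^d$, let $\nu_t$ be the translate of $\mu_t$ by $\chi(t)z$. Applying \eqref{eq:Green} to $\varphi(t,x+\chi(t)z)$ shows that $\nu$ has trace $\bb$ and the velocity field
\[
w_i(t,x+\chi(t)z)=v_i(t,x)+\partial_i\chi(t)z.
\]
Therefore $\frac12\int|w|^2d\nu=\Ec+\ell(z)+\frac C2|z|^2$, where $\ell$ is linear. By Lemma~\ref{lem:duality} this is at least $\Ec$ for all $z$, so $\ell=0$. Now apply \eqref{eq:gap} to $\nu$, and keep only the part of the left side over $\Omega'$. We obtain
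\begin{equation}\label{eq:shiftk}
\int_{\Omega'\times\R^d}|\nabla_x\varphi^k(t,x+z)-v(t,x)|^2d\mu\le C|z|^2+2^{1-k}\quad\text{whenever }k\ge R+|z|.
\end{equation}

Integrate \eqref{eq:shiftk} over $z\in B_{R+r}$, for one fixed $\mu$. Since $x+B_{R+r}\supset B_r$ for $x\in D$, the sequence $(\nabla_x\varphi^k)$ is bounded in $L^2(\Omega'\times B_r)$ for all $\Omega'$ and $r$. It is therefore bounded in $L^1$ of some finite measure equivalent to Lebesgue measure on $\Omega\times\R^d$. By Koml\'os' theorem there is a subsequence $(k_j)$ such that
\[
V^N\coloneqq\frac1N\sum_{j=1}^N\nabla_x\varphi^{k_j}
\]
converges outside a Lebesgue null Borel set $Z\subset\Omega\times\R^d$. Define $V\coloneqq\lim_NV^N$ at every point where the limit exists, and $V\coloneqq0$ elsewhere. By Fatou's lemma $V$ is locally square integrable.

Now let $\mu\in\Harm(\bb)$ be arbitrary. By \eqref{eq:onsupport}, $V=v$ holds $\mu$-a.e. By Fubini's theorem, for a.e.\ $z$ we have $(t,x+z)\notin Z$ for $\mu$-a.e.\ $(t,x)$. For such $z$, Fatou's lemma, the convexity of $|\cdot|^2$ and \eqref{eq:shiftk} give \eqref{eq:shift}.
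\end{proof}

\subsection{Absolute continuity of harmonic mappings}
We first show that certain pieces of a harmonic mapping are again transported by $V$.

\begin{lemma}\label{lem:renorm}
Let $\mu\in\Harm(\bb)$.
\begin{enumerate}
\item If $f:\Omega\times\R^d\to[-1,1]$ is Borel and $f\mu$ is transported by $V$, then so is $\Theta(f)\mu$ for every continuous $\Theta:[-1,1]\to\R$.
\item The measures $\mu^\ac$ and $\mu^\sing$ are transported by $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta(z)\coloneqq c\exp(-\sqrt{1+|z|^2})$, with $c$ chosen so that $\int\eta=1$, and let $\eta_r\coloneqq r^{-d}\eta(\cdot/r)$. Then $|\nabla\eta_r|\le\eta_r/r$. Fix $\phi\in C_c^\infty(\Omega\times\R^d)$, and $\Omega'\Subset\Omega$ such that $\phi$ is supported in $\Omega'\times\R^d$. Below, $C$ is independent of $r$. Define
\[
d\Lambda_r(t,x,y)\coloneqq\eta_r(y-x)\,dy\,d\mu_t(x)\,dt\quad\text{on }\Omega'\times\R^d\times\R^d,\qquad m(t,y)\coloneqq\int\eta_r(y-x)\,d\mu_t(x),
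\]
and write $\|\cdot\|$ for the norm of $L^2(\Lambda_r)$. The function $m$ is bounded, and bounded away from zero on bounded sets. For a function $g(t,x,y)$ let
\[
\langle g\rangle(t,y)\coloneqq\frac1{m(t,y)}\int g(t,x,y)\,\eta_r(y-x)\,d\mu_t(x).
\]
This is the orthogonal projection in $L^2(\Lambda_r)$ onto functions of $(t,y)$. If $g$ depends only on $(t,x)$, then differentiating gives $m\nabla_y\langle g\rangle=\int(g-\langle g\rangle)\nabla\eta_r(y-x)\,d\mu_t(x)$. Hence
\begin{equation}\label{eq:grad}
|\nabla_y\langle g\rangle|\le r^{-1}\bigl\langle|g-\langle g\rangle|\bigr\rangle.
\end{equation}
Inside brackets and norms, $f$ and $V$ stand for $f(t,x)$ and $V(t,x)$. Put $\delta V\coloneqq V(t,x)-V(t,y)$. Integrating \eqref{eq:shift} against $\eta_r(z)dz$ yields
\begin{equation}\label{eq:deltaV}
\|\delta V\|\le Cr.
\end{equation}

(1) By uniform approximation we may assume $\Theta\in C^2(\R)$. Put $F\coloneqq\langle f\rangle$ and $\delta f\coloneqq f(t,x)-F(t,y)$. For any bounded Lipschitz function $g$, the projection property gives
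\[
\|\delta f\|\le\|f(t,x)-g(t,y)\|\le\|f-g\|_{L^2(\mu)}+C_gr.
\]
Such $g$ are dense in $L^2(\mu)$, so $\|\delta f\|\to0$ as $r\to0$.

Convolving the equations for $\mu$ and $f\mu$ with $\eta_r$, we get
\begin{equation}\label{eq:moll}
\partial_{t_i}m+\dv_y(m\langle V_i\rangle)=0,\qquad\partial_{t_i}(mF)+\dv_y(m\langle fV_i\rangle)=0.
\end{equation}
The fluxes are smooth in $y$, and each of their $y$-derivatives is bounded by a function of $t$ in $L^2(\Omega)$. So $m$ and $mF$ belong to $H^1_{\rm loc}$, and the chain rule applies. Since $\langle\delta f\rangle=0$, we have
\[
J_i\coloneqq m\bigl(\langle fV_i\rangle-F\langle V_i\rangle\bigr)=m\langle\delta f\,\delta V_i\rangle.
\]
From $\partial_{t_i}(m\Theta(F))=\Theta'(F)\partial_{t_i}(mF)+(\Theta(F)-F\Theta'(F))\partial_{t_i}m$ and \eqref{eq:moll}, we find
\begin{equation}\label{eq:comm}
\partial_{t_i}\bigl(m\Theta(F)\bigr)+\dv_y\bigl(m\Theta(F)\langle V_i\rangle+\Theta'(F)J_i\bigr)=\Theta''(F)\nabla_yF\cdot J_i.
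\end{equation}
Now $|J_i|\le2m\langle|\delta V|\rangle$. By \eqref{eq:grad} and \eqref{eq:deltaV}, integrating over $\Omega'\times\R^d$,
\[
\int|J_i|\le Cr\to0,\qquad\int|\nabla_yF||J_i|\le\frac2r\|\delta f\|\,\|\delta V\|\le C\|\delta f\|\to0.
\]
Testing \eqref{eq:comm} with $\phi$ thus shows that
\[
\int\bigl[\partial_{t_i}\phi(t,y)+\nabla_y\phi(t,y)\cdot V_i(t,x)\bigr]\Theta(F(t,y))\,d\Lambda_r\to0.
\]
As $\|x-y\|$ and $\|\delta f\|$ tend to zero, this integral converges to $\int[\partial_{t_i}\phi+\nabla_x\phi\cdot V_i]\Theta(f)\,d\mu$. This proves (1).

(2) Put $u\coloneqq\langle V\rangle$. We have $u(t,y)-V(t,y)=\langle\delta V\rangle$, and $\|V-\langle V\rangle\|\le\|\delta V\|$ by the projection property. So \eqref{eq:grad} and \eqref{eq:deltaV} give
\begin{equation}\label{eq:ubounds}
\int_{\Omega'\times\R^d}|u-V|^2m\,dy\,dt\le Cr^2,\qquad\int_{\Omega'\times\R^d}|\nabla_yu|^2m\,dy\,dt\le C.
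\end{equation}
For $M>0$ let $\beta(s)\coloneqq Ms/(M+s)$, and let
\[
\Gamma_M(s)\coloneqq\frac{(\beta(s)-s\beta'(s))^2}s=\frac{M^2s^3}{(M+s)^4}.
\]
Both functions lie between $0$ and $\min\{M,s\}$. By \eqref{eq:moll},
\[
\partial_{t_i}\beta(m)+\dv_y(\beta(m)u_i)=(\beta(m)-m\beta'(m))\dv_yu_i.
\]
Using \eqref{eq:ubounds} and the Cauchy--Schwarz inequality, we obtain
\[
\left|\int\beta(m)(\partial_{t_i}\phi+\nabla_y\phi\cdot u_i)\,dy\,dt\right|\le C\left(\int\phi^2\,\Gamma_M(m)\,dy\,dt\right)^{1/2},
\]
with $C$ independent of $M$ and $r$. As $r\to0$, the function $m$ converges a.e.\ to the density $\rho$ of $\mu^\ac$, by Lebesgue's differentiation theorem. Also $\beta(m)(u-V)\to0$ locally in $L^1(\Omega'\times\R^d)$, by \eqref{eq:ubounds}. Dominated convergence gives the same inequality with $\rho$ and $V$ in place of $m$ and $u$.

Now let $M\to\infty$. Then $\beta(\rho)\to\rho$ and $\Gamma_M(\rho)\to0$, both dominated by $\rho$, and $\rho V$ is integrable. Hence $\mu^\ac$ is transported by $V$, and so is $\mu^\sing=\mu-\mu^\ac$.
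\end{proof}

\begin{lemma}\label{lem:piece}
Let $\mu\in\Harm(\bb)$, and let $\sigma$ be transported by $V$ with $0\le\sigma\le\mu$. Then $\sigma_t(D)$ is a.e.\ equal to a constant $\theta$. If $\theta>0$, then $\nu\coloneqq\sigma/\theta$ has finite energy, its trace $\cc$ satisfies $\theta\cc\le\bb$, and $\nu\in\Harm(\cc)$.
\end{lemma}
\begin{proof}
By \eqref{eq:CE}, the function $t\mapsto\sigma_t(D)$ has zero gradient on the connected set $\Omega$. Suppose $\theta>0$. Then $V$ is a velocity field of $\nu$, and $\theta\cc\le\bb$ because the trace preserves order. Let $\tilde\nu:\Omega\to\Pc(D)$ have finite energy and trace $\cc$. The mapping $\mu-\sigma+\theta\tilde\nu$ takes values in $\Pc(D)$ and has trace $\bb$. Since $\mu-\sigma$ is nonnegative and transported by $V$, formula \eqref{eq:Riesz} gives
\[
\frac12\int|V|^2d\mu\le\Dir(\mu-\sigma+\theta\tilde\nu)\le\frac12\int|V|^2d(\mu-\sigma)+\theta\Dir(\tilde\nu).
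\]
Therefore $\Dir(\nu)\le\frac12\int|V|^2d\nu\le\Dir(\tilde\nu)$.
\end{proof}

To connect the interior with the boundary we use the R\'enyi entropy
\[
\Uc(\rho)\coloneqq-\int_D\Bigl(\frac{d\rho^\ac}{dx}\Bigr)^{\gamma}dx,\qquad\rho\in\Pc(D),\quad\gamma\coloneqq\frac d{d+1}.
\]
It takes values in $[-A,0]$ with $A\coloneqq|D|^{1-\gamma}$, and it vanishes exactly on singular measures. It is the relaxation of an internal energy satisfying McCann's condition, as $\gamma\ge1-1/d$. So it is lower semicontinuous and convex along generalized geodesics \cite{McC97}, \cite[Section 9.3]{AGS08}. By \cite[Theorem 11.2.1]{AGS08} it generates a continuous semigroup $(S_s)_{s\ge0}$ of $1$-Lipschitz maps of $\Pc(D)$, along which $\Uc$ is nonincreasing, and
\begin{equation}\label{eq:EVI}
\tfrac12W_2(S_s\rho,\rho')^2-\tfrac12W_2(\rho,\rho')^2\le s\bigl(\Uc(\rho')-\Uc(S_s\rho)\bigr)\qquad\text{for }\rho,\rho'\in\Pc(D),\ s\geq 0.
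\end{equation}
By lower semicontinuity, $\Uc(S_s\rho)\uparrow\Uc(\rho)$ as $s\downarrow0$. We record two standard consequences of \eqref{eq:EVI}; compare \cite{DS08}.

\begin{lemma}\label{lem:flow}
For each $\delta>0$, the function $(s,\rho)\mapsto\Uc(S_s\rho)$ is Lipschitz on $[\delta,\infty)\times\Pc(D)$. Moreover, for $s_0,s_1\ge0$ and $\rho_0,\rho_1\in\Pc(D)$,
\begin{equation}\label{eq:twopoint}
\tfrac12W_2(S_{s_1}\rho_1,S_{s_0}\rho_0)^2\le\tfrac12W_2(\rho_1,\rho_0)^2-(s_1-s_0)\bigl(\Uc(S_{s_1}\rho_1)-\Uc(S_{s_0}\rho_0)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By symmetry assume $s_1\ge s_0$. Apply \eqref{eq:EVI} with $s=s_1-s_0$, $\rho=S_{s_0}\rho_1$ and $\rho'=S_{s_0}\rho_0$. Since $S_{s_0}$ is $1$-Lipschitz, we get \eqref{eq:twopoint}.

Let $0<\eps<\delta\le s$ and $N\coloneqq\lfloor\delta/\eps\rfloor$. For $0\le j<N$ we have
\[
W_2(S_{s+\eps}\rho,S_s\rho)^2\le W_2(S_{(j+1)\eps}\rho,S_{j\eps}\rho)^2\le2\eps\bigl(\Uc(S_{j\eps}\rho)-\Uc(S_{(j+1)\eps}\rho)\bigr).
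\]
Summing over $j$ shows that $s\mapsto S_s\rho$ is Lipschitz on $[\delta,\infty)$ with constant $L\coloneqq2\sqrt{A/\delta}$. Now apply \eqref{eq:EVI} to $S_s\rho$ with a time tending to zero. This gives $\Uc(S_s\rho)-\Uc(\rho')\le LW_2(S_s\rho,\rho')$ for all $\rho'$ and $s\geq\delta$. Taking $\rho'=S_{s'}\tilde\rho$ with $s'\ge\delta$ proves the first claim.
\end{proof}

Let $\omega^t$ be the harmonic measure of $\Omega$ with pole $t$. By Dahlberg's theorem \cite{Dah77}, $\omega^t$ and $\Hn|_{\partial\Omega}$ have the same null sets (this is trivial for $n=1$). Consequently, for $u\in H^1(\Omega)\cap L^\infty(\Omega)$, the harmonic function in $u+H^1_0(\Omega)$ is $t\mapsto\int\tr u\,d\omega^t$. To see this, approximate $u$ in $H^1$ by uniformly bounded smooth functions. For an admissible $\cc$ and $\delta>0$, define
\[
h^\cc(t)\coloneqq\int_{\partial\Omega}\Uc(\cc_{t'})\,d\omega^t(t'),\qquad h^\cc_\delta(t)\coloneqq\int_{\partial\Omega}\Uc(S_\delta\cc_{t'})\,d\omega^t(t').
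\]
These are bounded harmonic functions, and $h^\cc_\delta\uparrow h^\cc\le0$ as $\delta\downarrow0$. By Lemmas~\ref{lem:metric} and~\ref{lem:flow}, $h_\delta^\cc$ belongs to $H^1(\Omega)$ and has trace $\Uc(S_\delta\cc)$. Also
\begin{equation}\label{eq:hzero}
h^\cc\equiv0\quad\Longrightarrow\quad\cc_t\text{ is singular for $\Hn$-a.e.\ }t\in\partial\Omega.
\end{equation}
The next statement is a variant of the maximum principles in \cite{Lav19,LMTV24}.

\begin{proposition}\label{prop:majorant}
If $\cc$ is admissible and $\nu\in\Harm(\cc)$, then $\Uc(\nu_t)\le h^\cc(t)$ for a.e.\ $t\in\Omega$.
\end{proposition}
\begin{proof}
Let $0\le g\in C_c^\infty(\Omega)$, and let $G\in H^1_0(\Omega)$ solve $-\Delta G=g$. Then $G$ is bounded and nonnegative. For $\tau>0$ and $\delta\ge0$ put $\nu^\delta_t\coloneqq S_{\delta+\tau G(t)}\nu_t$. If $\delta>0$, Lemmas~\ref{lem:metric} and~\ref{lem:flow} show that $\Uc(\nu^\delta)\in H^1(\Omega)$, with trace $\Uc(S_\delta\cc)$. Thus $\Uc(\nu^\delta)-h_\delta^\cc\in H^1_0(\Omega)$.

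Apply \eqref{eq:twopoint} at the points $t$ and $t+\eps e_i$, divide by $\eps^2$, sum over $i$ and integrate over $\Omega_\eps$. Difference quotients of functions in $H^1(\Omega)$ converge in $L^2$, so Lemma~\ref{lem:metric}~(1) gives
\[
\Dir(\nu^\delta)\le\Dir(\nu)-\tau\int_\Omega\nabla G\cdot\nabla\bigl(\Uc(\nu^\delta)\bigr)dt=\Dir(\nu)-\tau\int_\Omega g\bigl(\Uc(\nu^\delta)-h_\delta^\cc\bigr)dt.
\]
Letting $\delta\downarrow0$ and using the lower semicontinuity of $\Dir$, we get
\[
\Dir(\nu^0)\le\Dir(\nu)-\tau\int_\Omega g\bigl(\Uc(\nu^0)-h^\cc\bigr)dt.
\]
In particular $\nu^0$ has finite energy. Its trace is $\cc$, by Lemma~\ref{lem:metric}~(2) applied to $s=\tau G$ and $F(s,\rho)=\int a\,d(S_s\rho)$ with $a$ smooth. Hence $\Dir(\nu)\le\Dir(\nu^0)$, and so
\[
\int_\Omega g\,\Uc(S_{\tau G}\nu)\,dt\le\int_\Omega g\,h^\cc\,dt.
\]
Let $\tau\downarrow0$. Since $g$ is arbitrary, the claim follows.
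\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:ac}]
By Lemmas~\ref{lem:renorm}~(2) and~\ref{lem:piece}, $\mu_t^\sing(D)$ is a.e.\ equal to a constant $\theta$. Suppose $\theta>0$. Then $\nu\coloneqq\mu^\sing/\theta$ is harmonic, and its trace $\cc$ satisfies $\theta\cc\le\bb$. Proposition~\ref{prop:majorant} gives $0=\Uc(\nu_t)\le h^\cc(t)$ a.e., so $h^\cc\equiv0$. By \eqref{eq:hzero} we have $\theta\cc_t\le\bb_t^\sing$ for a.e.\ $t\in\partial\Omega$. Therefore $\theta\le\vartheta$.
\end{proof}

\subsection{Uniqueness of harmonic mappings}
We begin by showing that uniqueness can fail on every domain $\Omega$ when $d\ge2$.

\begin{example}\label{ex}
Let $d\ge2$ and $D=[-1,1]^d$. Choose Lipschitz functions $u_1,u_2:\partial\Omega\to[0,1]$, neither identically zero, with $u_1u_2=0$ and $u_1+u_2>0$ a.e. Suitable multiples of the positive and negative parts of an affine function will do. Their harmonic extensions $U_1,U_2$ are positive in $\Omega$. Let $Z_1,Z_3,\dots,Z_d$ be independent and uniform on $[-1,1]$, and let $\mu_t^\pm$ be the law of
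\[
\bigl(U_1(t)Z_1,\ \pm U_2(t)Z_1,\ Z_3,\dots,Z_d\bigr).
\]
Since $u_1u_2=0$ and $Z_1$ is symmetric, $\mu^+$ and $\mu^-$ have the same trace $\bb$. Almost every $\bb_t$ is uniform on a $(d-1)$-dimensional box. Both mappings have the velocity field $v_i=(x_1\partial_iU_1/U_1,\ x_2\partial_iU_2/U_2,\ 0,\dots,0)$, so
\[
\Dir(\mu^\pm)\le\frac16\int_\Omega\bigl(|\nabla U_1|^2+|\nabla U_2|^2\bigr)dt.
\]
Let $\nu$ be any mapping with trace $\bb$ and velocity field $w$. For $j=1,2$, Lemma~\ref{lem:metric} shows that $M_j(t)\coloneqq(\int x_j^2d\nu_t)^{1/2}$ belongs to $H^1(\Omega)$ and has trace $u_j/\sqrt3$. From $M_j\partial_iM_j=\int x_j(w_i\cdot e_j)\,d\nu_t$ we get $|\nabla M_1|^2+|\nabla M_2|^2\le\int|w|^2d\nu_t$ a.e. By Dirichlet's principle, $\Dir(\nu)\ge\Dir(\mu^\pm)$. Thus $\mu^+$ and $\mu^-$ are both harmonic. They are mutually singular at every $t\in\Omega$, so the bound $\vartheta=1$ in Theorem~\ref{thm:general}~\eqref{it:TV} is attained.
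\end{example}

The next lemma shows that such a pair can occur only for singular boundary values.

\begin{lemma}\label{lem:singular}
Let $\cc$ be admissible, and let $\nu^+,\nu^-\in\Harm(\cc)$ be such that $\nu_t^+$ and $\nu_t^-$ are mutually singular for a.e.\ $t\in\Omega$. Then $\cc_t$ is singular for $\Hn$-a.e.\ $t\in\partial\Omega$.
\end{lemma}
\begin{proof}
The mapping $\bar\nu\coloneqq\frac12(\nu^++\nu^-)$ has finite energy and trace $\cc$. Put $\kappa\coloneqq2^{1-\gamma}>1$ and fix $\delta>0$. By mutual singularity and Proposition~\ref{prop:majorant},
\[
\Uc(S_\delta\bar\nu)\le\Uc(\bar\nu)=2^{-\gamma}\bigl(\Uc(\nu^+)+\Uc(\nu^-)\bigr)\le\kappa h^\cc\quad\text{a.e.\ in }\Omega.
\]
Hence the nonnegative, locally Lipschitz subharmonic function $u\coloneqq(h_\delta^\cc-\kappa h^\cc)^+$ satisfies
\[
u\le\bigl(h_\delta^\cc-\Uc(S_\delta\bar\nu)\bigr)^+.
\]
The right side belongs to $H^1_0(\Omega)$, by Lemmas~\ref{lem:metric} and~\ref{lem:flow}. With $\varrho\coloneqq\dist(\cdot,\partial\Omega)$, Hardy's inequality on the Lipschitz domain $\Omega$ gives $u/\varrho\in L^2(\Omega)$.

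Let $\zeta_j\coloneqq\min\{1,(j\varrho-1)^+\}$. By Caccioppoli's inequality,
\[
\int_\Omega\zeta_j^2|\nabla u|^2dt\le4\int_\Omega u^2|\nabla\zeta_j|^2dt\le16\int_{\{\varrho<2/j\}}\frac{u^2}{\varrho^2}\,dt\xrightarrow{j\to\infty}0.
\]
So $u$ is constant, and the constant is zero because $1/\varrho\notin L^2(\Omega)$. Thus $h_\delta^\cc\le\kappa h^\cc$ for every $\delta>0$, and in the limit $h^\cc\le\kappa h^\cc$. Since $\kappa>1$ and $h^\cc\le0$, this forces $h^\cc\equiv0$. We conclude by \eqref{eq:hzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:TV}]
By Lemma~\ref{lem:duality}, $\mu\coloneqq\frac12(\mu^0+\mu^1)$ belongs to $\Harm(\bb)$. Write $\frac12(\mu^0-\mu^1)=f\mu$, with $f$ Borel and $|f|\le1$. The same field $V$ transports $\mu^0$ and $\mu^1$, so it transports $f\mu$. By Lemma~\ref{lem:renorm}~(1) it also transports
\[
\sigma^\pm\coloneqq2f^\pm\mu.
\]
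For a.e.\ $t$, the measures $\sigma_t^+$ and $\sigma_t^-$ are the positive and negative parts of $\mu_t^0-\mu_t^1$. So they are mutually singular, and each has mass $\frac12|\mu_t^0-\mu_t^1|(D)$. Moreover $\sigma^+\le\mu^0$ and $\sigma^-\le\mu^1$. By Lemma~\ref{lem:piece} their common mass is a.e.\ equal to a constant $\theta$.

Suppose $\theta>0$. By the same lemma, the mappings $\nu^\pm\coloneqq\sigma^\pm/\theta$ are harmonic. Since $\theta(\nu^+-\nu^-)=\mu^0-\mu^1$ and the trace is linear, they have a common trace $\cc$, and $\theta\cc\le\bb$. By Lemma~\ref{lem:singular}, $\cc_t$ is singular for a.e.\ $t\in\partial\Omega$. Therefore $\theta\cc_t\le\bb_t^\sing$ a.e., and $\theta\le\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution exists by Lemma~\ref{lem:duality}. The hypothesis implies $\vartheta=0$. Hence Theorem~\ref{thm:general}~\eqref{it:TV} gives uniqueness, and Theorem~\ref{thm:general}~\eqref{it:ac} gives absolute continuity.
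\end{proof}

\begin{thebibliography}{LMTV24}
\bibitem[AC11]{AC11} M.~Agueh and G.~Carlier, \emph{Barycenters in the Wasserstein space}, SIAM J. Math. Anal. \textbf{43} (2011), 904--924.
\bibitem[ABD04]{ABD04} L.~Ambrosio, F.~Bouchut and C.~De~Lellis, \emph{Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions}, Comm. Partial Differential Equations \textbf{29} (2004), 1635--1651.
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.
\bibitem[Bre99]{Bre99} Y.~Brenier, \emph{Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math. \textbf{52} (1999), 411--452.
\bibitem[Bre03]{Bre03} Y.~Brenier, \emph{Extended Monge--Kantorovich theory}, in Optimal transportation and applications, Lecture Notes in Math. 1813, Springer, 2003, 91--121.
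\bibitem[Dah77]{Dah77} B.~E.~J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.
\bibitem[DS08]{DS08} S.~Daneri and G.~Savar\'e, \emph{Eulerian calculus for the displacement convexity in the Wasserstein distance}, SIAM J. Math. Anal. \textbf{40} (2008), 1104--1122.
\bibitem[DL89]{DL89} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.
\bibitem[Fan53]{Fan53} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.
\bibitem[KP17]{KP17} Y.-H. Kim and B.~Pass, \emph{Wasserstein barycenters over Riemannian manifolds}, Adv. Math. \textbf{307} (2017), 640--683.
\bibitem[KT26]{KT26} J.~Kitagawa and A.~Takatsu, \emph{Barycenters in disintegrated optimal transport}, arXiv:2601.14928 (2026).
\bibitem[Kom67]{Kom67} J.~Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.
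\bibitem[KS93]{KS93} N.~J. Korevaar and R.~M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.
\bibitem[Lav19]{Lav19} H.~Lavenant, \emph{Harmonic mappings valued in the Wasserstein space}, J. Funct. Anal. \textbf{277} (2019), 688--785.
\bibitem[LMTV24]{LMTV24} H.~Lavenant, L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov, \emph{Convex functions defined on metric spaces are pulled back to subharmonic ones by harmonic maps}, Calc. Var. Partial Differential Equations \textbf{63} (2024).
\bibitem[McC97]{McC97} R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.
\bibitem[SGB13]{SGB13} J.~Solomon, L.~Guibas and A.~Butscher, \emph{Dirichlet energy for analysis and synthesis of soft maps}, Computer Graphics Forum \textbf{32} (2013), 197--206.
\end{thebibliography}
\end{document}
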